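\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\np}{\mathrm{np}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sg}[1]{\{#1\}}
\let\leq\leqslant
\let\geq\geqslant

\title{Largest planar graphs of diameter $3$ and large maximum degree -- the exact value, and an extension to all odd diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\np_{\Delta,D}$ be the largest order of a planar graph with maximum degree at most $\Delta$ and diameter at most $D$. Fellows, Hell and Seyffarth (1995) showed that $\np_{\Delta,3}\geq\lfloor\frac92\Delta\rfloor-3$, and Dailly, Darmon, Giocanti, Hilaire and Valicov (2025) showed that $\np_{\Delta,3}\leq\frac92\Delta+9+39^3$. We prove that $\np_{\Delta,3}=\lceil\frac92\Delta\rceil-3$ for all sufficiently large $\Delta$. Our lower bound holds for every $\Delta\geq5$, and is new when $\Delta$ is odd. We also prove that $\np_{\Delta,2k+1}=\frac92\Delta^k+O(\Delta^{k-1})$ for every fixed $k\geq1$.
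\end{abstract}

\section{Introduction}

\paragraph*{The degree diameter problem.}
How many vertices can a graph have if its degrees are at most $\Delta$ and its diameter is at most $D$? Counting vertices by their distance from a root gives the Moore bound, which is $(1+o(1))\Delta^D$ for fixed $D$. Cames van Batenburg and Korsky \cite{CK26} recently showed that it is asymptotically attained. The earlier literature is surveyed in \cite{MS13}.

\paragraph*{The degree diameter problem in planar graphs.}
Write $\np_{\Delta,D}$ for the answer among planar graphs. For even $D$ and large $\Delta$ it is known exactly, by work of Hell and Seyffarth \cite{HS93} for $D=2$ and of Tishchenko \cite{Tis12} in general. For odd $D=2k+1$, Fellows, Hell and Seyffarth \cite{FHS95,FHS98} constructed graphs of order $\frac92\Delta^k-O(\Delta^{k-1})$, and Feria-Pur\'on and Pineda-Villavicencio \cite{FP14} improved the lower-order terms for $k\geq2$. Nevo, Pineda-Villavicencio and Wood \cite{NPW16} proved an upper bound $c\Delta^k$ for large $\Delta$, with an absolute constant $c$. The leading constant was known only for $D=3$, where it was determined by Dailly, Darmon, Giocanti, Hilaire and Valicov.

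\begin{theorem}[\cite{FHS95}, \cite{DDGHV}]\label{thm:old}
For $\Delta\geq4$, we have $\lfloor\frac92\Delta\rfloor-3\leq\np_{\Delta,3}\leq\frac92\Delta+9+39^3$.
\end{theorem}

The paper \cite{DDGHV} ends by raising two problems: to find the exact additive constant for large $\Delta$, and to treat the other odd diameters.

\paragraph*{Our results.}
We solve both problems. The answer to the first is not the lower bound of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
For every $\Delta\geq5$, we have $\np_{\Delta,3}\geq\lceil\frac92\Delta\rceil-3$. There exists $\Delta_0$ such that for every $\Delta\geq\Delta_0$,
\[\np_{\Delta,3}=\left\lceil\frac92\Delta\right\rceil-3.\]
\end{theorem}

For $\Delta=5,7,9$ this gives graphs of order $20,29,38$, where the table in \cite{FP14} has $19,28,37$. The threshold $\Delta_0$ given by our proof is very large, and we do not estimate it.

\begin{theorem}\label{thm:odd}
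For every fixed $k\geq1$, we have $\np_{\Delta,2k+1}=\frac92\Delta^k+O(\Delta^{k-1})$.
\end{theorem}

Only the upper bound in Theorem~\ref{thm:odd} is new.

\paragraph*{Overview of the proofs.}
We follow the strategy of \cite{DDGHV}, which reduces the problem to fractional matchings of pairwise close edges in a planar graph, and we use the bound $\frac92$ proved there for such matchings. The reduction in \cite{DDGHV} empties lanterns and is specific to diameter $3$. We instead extract \emph{flowers}: large sets of vertices that become far apart once one or two vertices are deleted. This is a variant of uniform quasi-wideness \cite{Daw10}, and deriving it from weak colouring numbers is a known technique \cite{KPRS16}. Theorem~\ref{thm:odd} then follows quickly.

When $D=3$ and the order is close to $\frac92\Delta$, we find nine \emph{hubs} in one of the three extremal patterns identified in \cite{DDGHV}. Examining how these patterns can be connected was proposed in the last section of that paper. We do so by giving the hubs weights $h$ of total $\frac92$ and using the identity
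\begin{equation}\label{eq:surplus}
\sum_{v\text{ hub}}h(v)\deg(v)-|V(G)|=\sum_{z\in V(G)}\bigl(h(N(z))-1\bigr).
\end{equation}
We show that the weights can be chosen so that the right-hand side is at least $\frac52$. Hence $|V(G)|\leq\lfloor\frac{9\Delta-5}2\rfloor=\lceil\frac92\Delta\rceil-3$.

\paragraph*{Structure of the paper.}
Section~\ref{sec:prelim} states the results we use, and Section~\ref{sec:lower} gives the construction. Theorem~\ref{thm:odd} is proved in Section~\ref{sec:flowers}. Section~\ref{sec:frames} reduces Theorem~\ref{thm:main} to a statement about nine hubs, which is proved in Sections~\ref{sec:easy} and~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notations}
Graphs are finite and simple. For vertices or disjoint vertex sets $A,B$, we write $A\sim B$, and call them adjacent, if some edge goes from $A$ to $B$. The notation $A\sim B,C$ means that both $A\sim B$ and $A\sim C$, and $A\not\sim B,C$ means that neither holds. Disjoint unions are written $K_3+3K_2$ and so on.

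Given a linear order on $V(G)$, let $W_r(x)$ be the set of vertices $v$ such that $v$ is the least vertex of some $xv$-path of length at most $r$.

\begin{theorem}[\cite{HOQRS}]\label{thm:wcol}
For every $r$, every planar graph has an order in which $|W_r(x)|\leq\binom{r+2}2(2r+1)$ for all $x$.
\end{theorem}

We also use the sunflower lemma \cite{ER60}: a sufficiently large family of sets of bounded size has a subfamily of any prescribed size whose pairwise intersections are all equal.

\subsection{Fractional matchings}
Let $\mu^*(J)$ be the largest total of nonnegative weights on the edges of $J$ that sum to at most $1$ at each vertex. A set of edges of a graph is \emph{neighbouring} if any two of them intersect or are adjacent.

\begin{theorem}[\cite{Bal65}]\label{thm:half}
Every graph $J$ has a subgraph on $2\mu^*(J)$ vertices whose components are single edges and odd cycles.
\end{theorem}

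\begin{theorem}[{\cite[Theorem 1.3 and Lemmas 5.1, 5.2, 5.4]{DDGHV}}]\label{thm:frac}
Let $J$ be the graph formed by a neighbouring set of edges of a planar graph. Then $\mu^*(J)\leq\frac92$, and $J$ contains none of $2K_3+2K_2$, $C_5+2K_2$ and $C_9$.
\end{theorem}

\section{A larger construction}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take nine hubs $t_i,p_i,q_i$ ($i=1,2,3$) and the eleven edges
\[t_1t_3,\ t_1q_2,\ t_1q_3,\ t_2p_1,\ t_2q_1,\ t_2q_3,\ t_3q_1,\ t_3p_2,\ p_1p_2,\ p_1p_3,\ q_2p_3.\]
Call the six pairs $p_1q_1$, $p_2q_2$, $p_3q_3$, $t_1t_2$, $t_2t_3$, $t_1t_3$ \emph{links}. Give them respectively
\[\Delta-3,\quad\Delta-2,\quad\Delta-2,\quad\lfloor\tfrac{\Delta-3}2\rfloor,\quad\lfloor\tfrac{\Delta-3}2\rfloor,\quad\lceil\tfrac{\Delta-3}2\rceil\]
new common neighbours of degree $2$. The graph is planar (Figure~\ref{fig}), has maximum degree $\Delta$, and has order $3\Delta+2+\lfloor\frac{3(\Delta-3)}2\rfloor=\lceil\frac92\Delta\rceil-3$.

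Any two links intersect or are adjacent, so any two new vertices are at distance at most $3$. Exactly six pairs of hubs are at distance more than $2$. They are the ends of the paths
\[t_1t_3p_2p_1,\quad t_2q_3t_1q_2,\quad t_3t_1q_2p_3,\quad q_1t_3t_1q_2,\quad q_1t_2p_1p_3,\quad p_2t_3t_1q_3.\]
This list shows that no hub is at distance $3$ from both ends of a link. Thus every hub is within distance $3$ of every new vertex, and the diameter is $3$.
\end{proof}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.7,every node/.style={circle,draw,inner sep=1pt,font=\small}]
\node(t1)at(0,5){$t_1$};\node(t2)at(-5,-3){$t_2$};\node(t3)at(5,-3){$t_3$};
\node(q1)at(0,-2.3){$q_1$};\node(p1)at(-1,-1){$p_1$};\node(p2)at(1.8,-1){$p_2$};
\node(q2)at(1,1.3){$q_2$};\node(p3)at(-.3,.4){$p_3$};\node(q3)at(-1.7,1){$q_3$};
\draw(t1)--(t3)(t1)--(q2)(t1)--(q3)(t2)--(p1)(t2)--(q1)(t2)--(q3)
(t3)--(q1)(t3)--(p2)(p1)--(p2)(p1)--(p3)(q2)--(p3);
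\draw[red,very thick,dashed](p1)--(q1)(p2)--(q2)(p3)--(q3)(t1)--(t2)(t2)--(t3)
(t1)to[bend left=15](t3);
\end{tikzpicture}
\caption{Solid lines are edges. Each dashed link stands for a bundle of paths of length $2$.}\label{fig}
\end{figure}

\section{Reduction to fractional matching}\label{sec:flowers}

Fix $k\geq1$ and $D=2k+1$. Let $G$ be planar, with maximum degree at most $\Delta$ and diameter at most $D$.

\subsection{Flower extraction}
A \emph{flower} consists of a set of $100D$ \emph{petals}, a \emph{core} $C$ of one or two other vertices, and integers $k\leq\ell(c)\leq D$ for $c\in C$, such that:
\begin{itemize}
\item the balls of radius $D$ around the petals in $G-C$ are pairwise disjoint (we call them the \emph{balls} of the flower);
\item for every petal $x$ and every $c\in C$, a shortest $xc$-path avoiding $C\setminus\sg c$ has length $\ell(c)$.
\end{itemize}

\begin{lemma}\label{lem:extract}
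There is $M=M(k)$ such that every set $Y$ of at least $M\Delta^{k-1}$ vertices contains all the petals of some flower.
\end{lemma}
\begin{proof}
Take an order in which $|W_{2D}(x)|\leq w=w(k)$ for all $x$. A ball of radius $k-1$ has at most $k\Delta^{k-1}$ vertices, so each set $W_{k-1}(x)$ meets at most $wk\Delta^{k-1}$ sets $W_{k-1}(y)$. Greedily choose $Y_1\subseteq Y$ of size at least $M/(wk)$ whose sets $W_{k-1}(x)$ are disjoint. If $\dist(x,c)\leq k-1$, the least vertex of a shortest $xc$-path lies in $W_{k-1}(x)\cap W_{k-1}(c)$. Hence every vertex $c$ is within distance $k-1$ of at most $w$ members of $Y_1$.

The sets $W_{2D}(x)$ are distinct, as $x$ is the largest element of $W_{2D}(x)$. For large $M$, the sunflower lemma gives a large $Y_2\subseteq Y_1$ and a set $S$, disjoint from $Y_2$ and of size at most $w$, with $W_{2D}(x)\cap W_{2D}(y)=S$ for distinct $x,y\in Y_2$. Every $xy$-path of length at most $2D$ has its least vertex in $S$. So the balls of radius $D$ around $Y_2$ in $G-S$ are disjoint.

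For $x\in Y_2$ and $s\in S$, let $\ell_x(s)$ be the length of a shortest $xs$-path avoiding $S\setminus\sg s$ if this is at most $D$, and $\infty$ otherwise. Choose more than $\max(w,100D)$ vertices of $Y_2$ with the same function $\ell$, and let $C=\sg{s:\ell(s)\leq D}$. Then $C\neq\emptyset$ by the diameter bound, $|C|\leq2$ as there is no $K_{3,3}$ minor, and $\ell\geq k$ by the first paragraph. Finally, the balls of radius $D$ around the chosen vertices are the same in $G-C$ as in $G-S$.
\end{proof}

\begin{lemma}\label{lem:close}
Consider two flowers, possibly equal, with data $(C,\ell)$ and $(C',\ell')$.
\begin{itemize}
\item[(i)] For every vertex $z$, some $c\in C$ satisfies $\ell(c)+\dist(c,z)\leq D$.
\item[(ii)] Some $c\in C$ and $c'\in C'$ satisfy $\ell(c)+\dist(c,c')+\ell'(c')\leq D$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), take a petal whose ball avoids $z$. A shortest path from it to $z$ meets $C$. For (ii), apply (i) to a petal $x'$ of the second flower whose ball avoids $C$. A shortest path from $x'$ to $c$ meets $C'$.
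\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}}
The \emph{base} of a flower is $\sg{c\in C:\ell(c)=k}$. It is nonempty by Lemma~\ref{lem:close}(ii). Let $J$ be the graph with one edge for each set that is a base: a base $\sg{u,v}$ gives the edge $uv$, and a base $\sg u$ gives an edge from $u$ to a new leaf.

\begin{lemma}\label{lem:J}
We have $|V(G)|\leq\mu^*(J)\Delta^k+M\Delta^{k-1}$. Moreover, either $\mu^*(J)\leq4$, or $\mu^*(J)=\frac92$ and $J$ contains $3K_3$, $C_7+K_2$ or $K_3+3K_2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extract}, all but at most $M\Delta^{k-1}$ vertices can be partitioned into petal sets. Give each edge of $J$ the number of these petals with the corresponding base, divided by $\Delta^k$. A petal is at distance $k$ from every vertex of its base, so this is a fractional matching. The inequality follows.

Take at most twelve edges of $J$, with one flower for each. Start from the subgraph of $G$ induced by the cores, and add an edge between the two vertices of every core of size two. The new edges can be realised by paths through single balls, each with at most $2D$ internal vertices. There are enough balls to choose these paths internally disjoint from each other and from the cores. So the graph is planar, and remains so when we add the leaves.

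The chosen edges are neighbouring in this graph. Indeed, by Lemma~\ref{lem:close}(ii), either two bases intersect or are adjacent, or one of them meets the other core.

Thus $J$ has no matching of size five, which would contract to $K_5$. The subgraph given by Theorem~\ref{thm:half} therefore has at most twelve edges, and Theorem~\ref{thm:frac} applies to it. It has at most nine vertices. If it has nine, it is not $C_9$ or $C_5+2K_2$, so it is one of the three graphs listed.
\end{proof}

This proves the upper bound in Theorem~\ref{thm:odd}. The lower bound is in Section~\ref{sec:lower} for $k=1$. For $k\geq2$, the graphs of \cite{FHS98} have order $(\lfloor\frac92\Delta\rfloor-12)\frac{\Delta(\Delta-1)^{k-1}-2}{\Delta-2}+9$; see also \cite[Section 3]{FP14}.\qed

\section{Reduction to frames}\label{sec:frames}

A \emph{frame} is a graph $G$ with nine \emph{hubs} and a set of pairs of hubs, called \emph{links}, that form a copy of $3K_3$, $C_7+K_2$ or $K_3+3K_2$ (the \emph{type} of the frame). Links need not be edges, and adjacency always refers to edges of $G$. The other vertices are \emph{ordinary}. We require the following.
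\begin{itemize}
\item[(F1)] After adding the links as edges, every subgraph on at most $100$ vertices is planar.
\item[(F2)] Any two links intersect or are adjacent.
\item[(F3)] Every vertex \emph{reaches} every link, that is, lies within distance $2$ of it.
\item[(F4)] Any two ordinary vertices are at distance at most $3$.
\end{itemize}
A \emph{weighting} $h$ gives weight $\frac12$ to each hub on a cycle of links, weights $\frac12,\frac12$ or $1,0$ to the ends of each isolated link, and weight $0$ to ordinary vertices. Its \emph{surplus} $\sigma(h)$ is the quantity~\eqref{eq:surplus}.

\begin{theorem}\label{thm:frame}
Every frame has a weighting of surplus at least $\frac52$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:frame}]
Use Section~\ref{sec:flowers} with $k=1$, and let $\Delta\geq2M+5$. We show that $|V(G)|\leq\frac92\Delta-\frac52$. This holds if $\mu^*(J)\leq4$. Otherwise, fix a copy in $J$ of one of the three graphs of Lemma~\ref{lem:J}, and a flower for each of its edges. Bases of size two become links. A base $\sg u$ corresponds to an isolated edge of the copy, and we choose a partner to form a link with $u$.

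If the core is $\sg u$, the partner is a petal. Otherwise the core is $\sg{u,v}$ with $\ell(v)\in\sg{2,3}$. For each petal $x$, let $y_x$ be its neighbour on a path of length $\ell(v)$ to $v$ avoiding $u$. If at least nine vertices $y_x$ are adjacent to $u$, the partner is one of those. This is always so when $\ell(v)=3$: a shortest path between two vertices $y_x$ meets the core, so one of the two is adjacent to the core, and hence to $u$. These partners can be chosen distinct from all other hubs. In the remaining case $\ell(v)=2$, and the partner is a new vertex $y^*$ adjacent only to $v$. Call the resulting graph $G'$.

Every partner is within distance $\ell(v)-1$ of $v$. So Lemma~\ref{lem:close} gives (F2), and gives (F3) for the vertices of $G$. For a new vertex $y^*$, choose $y_x\not\sim u$ in a ball avoiding all hubs and cores. A path of length at most $2$ from $y_x$ to another link must meet $\sg{u,v}$, and so it passes through $v$. Hence $v$ is within distance $1$ of that link, and $y^*$ reaches it.

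Property (F4) is clear. For (F1), realise each link that is not an edge through an unused ball, replacing $uy^*v$ by $uxy_xv$ where needed.

Thus $G'$ is a frame. Each new vertex adds $1$ to the order and at most $1$ to the degree of one other hub. Since the weights total $\frac92$, Theorem~\ref{thm:frame} gives $|V(G)|\leq\frac92\Delta-\frac52$.
\end{proof}

\paragraph*{Conventions.}
From now on $G$ is a frame. Minors may use links as edges. All the minors below involve fewer than $100$ vertices, so (F1) excludes $K_5$ and $K_{3,3}$.

A \emph{cluster} is a connected set of at most ten ordinary vertices. A path is \emph{free} if its internal vertices, if any, form a cluster. Two hubs or sets of hubs are \emph{joined} if there is a free path between them.

For a hub $v$, let $d(v)$ be its number of hub neighbours. For an ordinary vertex $z$, let $U(z)$ be its set of hub neighbours. If $U(z)=\sg p$, then $z$ is a \emph{private neighbour} of $p$. We call $z$ \emph{deficient} if $h(U(z))<1$. Note that
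\begin{equation}\label{eq:hubs}
\sigma(h)=\sum_{v\text{ hub}}h(v)d(v)-9+\sum_{z\text{ ordinary}}\bigl(h(U(z))-1\bigr).
\end{equation}
An ordinary vertex $z$ reaches a link disjoint from $U(z)$ either through a vertex of $U(z)$ or through an ordinary neighbour. Contracting $z$ with these middle vertices and excluding $K_5$ gives:
\begin{equation}\label{eq:four}
\text{no four disjoint links all avoid }U(z).
\end{equation}

\section{Frames of type $3K_3$ and $C_7+K_2$}\label{sec:easy}

\begin{lemma}
A frame of type $3K_3$ has surplus at least $3$.
\end{lemma}
\begin{proof}
Suppose that $|U(z)|\leq1$. Contract $z$ with the middle vertices of its paths to two triangles avoiding $U(z)$ and to a link of the third avoiding $U(z)$. Attaching a pendant edge gives a neighbouring $2K_3+2K_2$, contrary to Theorem~\ref{thm:frac}. So no vertex is deficient, and it suffices to find four edges between any two triangles.

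By (F2), any two vertices of a triangle together have at least two neighbours in each other triangle. Suppose that two triangles are matched by edges $aa',bb',cc'$, forming a prism. The third triangle lies in a quadrangular face, say $abb'a'$. Then $c$ and $c'$ have no neighbour in it, so each of $a,b,a',b'$ has two. Adding diagonals to the other two quadrangles gives a planar graph with $9$ vertices and $22$ edges, which is impossible.

By Hall's theorem, for any two triangles, some vertex of one has no neighbour in the other. The two remaining vertices of its triangle then have two neighbours each.
\end{proof}

\begin{lemma}
A frame of type $C_7+K_2$ has a weighting of surplus at least $\frac52$.
\end{lemma}
\begin{proof}
Let $0,1,\dots,6$ be the cycle and $e=\sg{p,q}$ the isolated link. Call an edge $\sg{i,i+3}$ \emph{long} and an edge $\sg{i,i+2}$ \emph{short}.

A vertex $i$ joined to $e$ is on no long edge. Otherwise $i$, $e$ and the three links matching the rest of the cycle give a $K_5$ minor. The vertices not adjacent to $e$ are independent in the cycle, so there is at most one long edge. The links $\sg{i,i+1}$ and $\sg{i+3,i+4}$ are adjacent through a long edge or through $\sg{i+1,i+3}$, and the cycle with all seven short edges is not planar. So there is exactly one long edge, say $03$. This forces the edges $24,35,50,61$, and $e\sim1,2,4,6$.

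Contracting $e$ gives a square antiprism with square faces $0123$ and $e456$. Its embedding is unique, and so:
\begin{itemize}
\item none of the pairs $0e,3e,15,25,26,36,14,04$ is joined;
\item $02$ and $13$ are not both edges, and if $5\sim e$ then $4$ and $6$ are not joined;
\item two disjoint paths through $p$ and $q$ respectively, whose other internal vertices are ordinary, cannot have interlacing ends in the cyclic order $1,2,4,5,6$.
\end{itemize}
Let $m\geq5$ count the edges among $0,\dots,6$, and call those other than $03,24,35,50,61$ \emph{extra}. Let $s\geq4$ count the edges from $e$ to the cycle.

Both $0$ and $3$ reach $e$. So if $5\not\sim e$, there is an extra edge in $\sg{01,06,02}$ and another in $\sg{23,34,13}$. Likewise, each row below must be satisfied in one of its two ways.
\begin{center}
\begin{tabular}{c|c|c}
 & an extra edge among & or a vertex of $e$ adjacent to\\\hline
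(a) $5$ reaches $12$ & $56,45,01,02,23,13$ & $5$, and $1$ or $2$\\
(b) $6$ reaches $23$ & $56,06,12,13,46$ & $6$ and $2$\\
(c) $4$ reaches $01$ & $45,34,12,02,46$ & $4$ and $1$\\
(d) $1$ reaches $45$ & $56,01,12,13,46$ & $1$, and $4$ or $5$\\
(e) $2$ reaches $56$ & $45,23,12,02,46$ & $2$, and $5$ or $6$
\end{tabular}
\end{center}
If $m=5$, then by (b) and (c) a single vertex of $e$ is adjacent to all of $1,2,4,6$.

Suppose that $p$ has a private neighbour $y$. As $y$ reaches $01,23,34,60$, each of $1,2,4,6$ is adjacent to $p$ or to an ordinary neighbour of $y$. Hence $p$ is adjacent to one of $1,4$ and to one of $2,6$. In fact $p$ misses at most one of the four. If it missed $i$ and $j$, then $q$, a cluster around $y$, and the rest of the cycle would form a $K_{3,3}$ minor with $p,i,j$.

\medskip\noindent\textbf{Case 1:} \emph{up to exchanging $p$ and $q$, either $p$ has a private neighbour, or $p\sim1,2,4,6$, or $q$ has at most one neighbour on the cycle.}
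Then $p$ is adjacent to at least three of $1,2,4,6$. Set $h(p)=1$ and $h(q)=0$, and suppose that $z$ is deficient. By~\eqref{eq:four}, $U(z)$ is $\sg q$ or $\sg{q,i}$.

If $U(z)=\sg q$, then $q$ is adjacent to three of $1,2,4,6$. So there are paths through $p$ from $1$ to $4$ and from $2$ to $6$, and one of them interlaces a path of length $2$ through $q$.

Otherwise, by symmetry, $i$ is $1$, $6$ or $5$, and $z$ reaches $45$, $23$ or $12$ respectively through $q$. Up to symmetry, this gives a path through $z$ and $q$ from $1$ to $\sg{4,5}$. Each of the three hypotheses gives a path through $p$ from $2$ to $6$ avoiding $z$. These paths interlace.

So no vertex is deficient, and $\sigma(h)\geq m+\frac s2+d(p)-9$. If $5\not\sim e$, then $m\geq7$ and $\sigma(h)\geq3$. If $5\sim e$, then $s\geq5$, and either $m\geq6$ or $d(p)\geq4$. So $\sigma(h)\geq\frac52$.

\medskip\noindent\textbf{Case 2:} \emph{otherwise.}
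Give every hub weight $\frac12$. No vertex is deficient, so $\sigma(h)\geq m+s-9$. We have $m\geq6$. Suppose that $m+s\leq11$.

If $5\not\sim e$, then $m=7$, $s=4$, and each of $p,q$ has two consecutive neighbours among $1,2,4,6$. Rows (b) and (d) force the edge $13$, while (c) and (e) force $02$. This is impossible.

If $5\sim e$, then $m=6$, $s=5$, and $46$ is not an edge. By symmetry, the neighbours of $q$ on the cycle are $\sg{1,2}$, $\sg{2,4}$ or $\sg{4,5}$, and $p$ has the other three. Row (c), together with (b) or (d), forces the extra edge to be $12$. In the first and third cases (a) fails. In the second, $6$ does not reach $34$.

Hence $m+s\geq12$ and $\sigma(h)\geq3$.
\end{proof}

\section{Frames of type $K_3+3K_2$}\label{sec:hard}

\paragraph*{Proof overview.}
Starting from the constant weighting, we move the weight of some isolated links to one of their ends. Each move normally yields a surplus of $1$, but may create deficient vertices that force further moves. We bound the remaining deficiency in Section~\ref{sec:promote}. We then treat separately the situation with at most one move (Section~\ref{sec:one}), and the situation where a forced move may yield nothing (Section~\ref{sec:loose}).

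\subsection{The octahedron}
Let $T=\sg{t_1,t_2,t_3}$ be the triangle and $e_1,e_2,e_3$ the isolated links. The two vertices of $e_i$ are \emph{partners}. Throughout, $\sg{i,j,k}=\sg{1,2,3}$.

Each $e_i$ is adjacent to two vertices of $T$. No vertex of $T$ is joined to all three links $e_i$, since with the opposite link of $T$ this gives a $K_5$ minor. We may therefore assume:
\begin{itemize}
\item[(O1)] $t_i\sim e_j,e_k$, and $t_i$ is not joined to $e_i$.
\end{itemize}
We use (O1) constantly, often without comment.

The \emph{directions} of $e_i$ are $t_j,e_j,t_k,e_k$, and $t_j,e_j$ form its \emph{axis $j$}. A vertex of $e_i$ \emph{has} the directions to which it is adjacent. Every direction is adjacent to at least one of the two partners. A \emph{$j$-path} through $w\in e_i$ is a path made of free paths from $w$ to $t_j$ and to $e_j$. We say that $w$ \emph{crosses} $t_j$ if $w\sim t_j,e_j$.

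\begin{lemma}
Let $e_i=\sg{w,w'}$ and $e_j=\sg{b,b'}$.
\begin{itemize}
\item[(O2)] A $j$-path through $w$ and a $k$-path through $w'$ are never disjoint. In particular, if there is a $j$-path through $w$, then $w$ has a direction on axis $k$.
\item[(O3)] Suppose that $w'$ has directions $X,Y$ on different axes, and $w$ has one of the other two. Then no cluster is adjacent to all of $w,X,Y$.
\item[(O4)] Suppose that $w$ and $b'$ are adjacent to $T$, and that $w'$ and $b$ are adjacent to $e_k$. Then there are no disjoint free paths from $w$ to $b$ and from $w'$ to $b'$.
\item[(O5)] At most one ordinary vertex, denoted $z_k$, is adjacent to all of $e_i,e_j,t_k$. At most one, denoted $z_0$, is adjacent to all of $e_1,e_2,e_3$.
\item[(O6)] Each $t_i$ has a neighbour in $T$ or is crossed.
\end{itemize}
\end{lemma}
\begin{proof}
In (O2), the sets $t_i,e_j,e_k$ and the two paths, without their ends in $e_j$ and $e_k$, would give a $K_5$ minor.

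The next three statements exclude $K_{3,3}$ minors. For (O3), take $w'$, the cluster, and the union of $t_i$ with the other two directions, against $w,X,Y$. For (O4), take $w,b',e_k$ against $w',b,T$. For (O5), take two such vertices, and the union of the three remaining members of $\sg{t_1,t_2,t_3,e_1,e_2,e_3}$, against the three members in question.

Finally, $t_i$ reaches $e_i$, and by (O1) it does so through a hub. This is (O6).
\end{proof}

Let $\tau$ be the number of edges inside $T$, and $g_i$ the number of vertices of $T$ adjacent to both vertices of $e_i$. Then~\eqref{eq:hubs} becomes
\[\sigma(h)=\tau+\phi_1+\phi_2+\phi_3+\sum_{z\text{ ordinary}}\bigl(h(U(z))-1\bigr),\qquad\phi_i=\frac{g_i}2-2+\sum_{w\in e_i}h(w)d(w).\]

\subsection{Promoting vertices}\label{sec:promote}

A vertex $p\in e_i$ is \emph{full} if, on each axis, it has one direction and is joined to the other by a path of length at most $3$. We fix these paths, using an edge whenever possible. If such a path has length $3$, its vertex next to the direction is the \emph{gate} of that axis.

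An ordinary neighbour $y$ of $p$ is a \emph{witness} for $p$ if each direction is adjacent to $p$, to $y$, or to an ordinary neighbour of $y$. By (O1) and (O3), $p$ is then full and has at least three directions. When a witness is recorded for $p$, we take the path to the missing direction through it, as short as possible. A private neighbour is a witness, because it reaches $e_j,e_k,t_it_j,t_it_k$.

\paragraph*{The procedure.}
Start with all hub weights equal to $\frac12$. To \emph{promote} $p\in e_i$ is to give it weight $1$ and its partner weight $0$. The link $e_i$ is then \emph{decided}, $p=p_i$ is its \emph{lead}, and the partner $q_i$ is \emph{dropped}.

First, promote every vertex of $e_1\cup e_2\cup e_3$ that has a private neighbour, recorded as its witness, or whose partner has at most one direction. All these vertices have at least three directions. Two partners cannot both qualify, since both would be full and would cross a vertex, contrary to (O2).

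Say that an ordinary vertex $x$ \emph{pushes} a vertex $u$ of an undecided link if $U(x)$ consists of $u$ and either one dropped vertex, or two dropped vertices with no neighbour in $T$. In the second case $x$ reaches the links of $T$ only through $u$. So $u$ has two neighbours in $T$, and $x$ is a witness for $u$.

As long as some $x$ pushes a vertex $u$ and is a witness for it, promote $u$ and record $x$. This completes the procedure.

\medskip
Call a lead \emph{firm} if it is full or its partner has at most one direction. All leads of the procedure are firm and have at least three directions, so their links have $\phi_i\geq1$.

In an undecided link, both vertices have at least two directions, and $\phi_i=g_i+\frac12f_i+\theta_i$. Here $f_i+2$ is the number of edges from $e_i$ to $e_j\cup e_k$, and $\theta_i\in\sg{0,1}$ records whether the partners are adjacent. By (O2):
\begin{itemize}
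\item[(U)] If a vertex of an undecided link $e_i$ crosses $t_j$, then its partner is adjacent to $t_j$ or to $e_j$. In the first case $\phi_i\geq1$. In the second, $f_i,f_j\geq1$ and $\phi_i\geq\frac12$.
\end{itemize}

\begin{lemma}\label{lem:firm}
Let $p\in e_i$ be a firm lead with partner $q$, and let $z\not\sim p$ be ordinary.
\begin{itemize}
\item[(i)] The vertex $q$ crosses nothing. If $z$ is the only ordinary vertex on a $j$-path through $q$, then $p$ is full and $z$ is its gate on axis $k$.
\item[(ii)] If $q\in U(z)$ and $|U(z)|\leq2$, then for some $j$ we have $U(z)=\sg{q,b}$ with $b\in e_j$, $b\sim t_i$ and $q\not\sim t_j$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Consider a $j$-path through $q$ with at most one ordinary vertex. Then $q$ has a direction on axis $j$. If this is its only direction, $p$ crosses $t_k$, contrary to (O2). So $p$ is full, and its $k$-path must meet the $j$-path. The only ordinary vertex of the $k$-path that can fail to be adjacent to $p$ is the gate.

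(ii) If $U(z)=\sg q$, then $q$ has three directions and crosses a vertex, contrary to (i). Otherwise $U(z)=\sg{q,b}$, where $b$ belongs to some axis $j$. In particular, $z$ is not the gate of axis $k$. If $b=t_j$, then $z$ reaches $e_j$ through $q$, contrary to (i). So $b\in e_j$, and (i) gives $q\not\sim t_j$. Now $z$ can reach $t_it_j$ only if $b\sim t_i$.
\end{proof}

Call a weighting \emph{settled} if no vertex pushes and every deficient vertex has at least three hub neighbours. By Lemma~\ref{lem:firm}(ii), $U(z)$ never consists of two partners of firm leads. With~\eqref{eq:four}, this shows that the outcome of the procedure is settled if no vertex pushes.

\paragraph*{Paying for deficient vertices.}
Consider the following property of a lead $p\in e_i$ with partner $q$.
\begin{itemize}
\item[(G)] If $q\sim t_j$ and $q$ has a deficient neighbour adjacent to $e_j$, then this neighbour is unique and $p\sim t_j$.
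\end{itemize}
By Lemma~\ref{lem:firm}(i), it holds for every firm lead with three directions or with two neighbours in $T$.

Place a \emph{token} at each end of each edge inside $T$. Also place one on each edge $q_it_j$ of a decided link for which $p_i\sim t_j$.

\begin{lemma}\label{lem:tokens}
Let $h$ be settled, and suppose that all leads satisfy (G). Then the deficient vertices are among $z_0,z_1,z_2,z_3$. They can be assigned tokens, with a token at $t_k$ going only to $z_k$, so that
\[\sigma(h)\geq\sum_{e_i\text{ decided}}(d(p_i)-2)+\sum_{e_i\text{ undecided}}\phi_i+\frac12\,\#\sg{\text{unused tokens}}.\]
\end{lemma}
\begin{proof}
Each token accounts for $\frac12$ in the formula for $\sigma(h)$. A deficient vertex has two dropped neighbours $q_i,q_j$ and one further hub neighbour, so it is $z_k$ or $z_0$.

A deficient $z_k$ loses $\frac12$. Since it reaches $t_it_j$, either $t_k$ has a neighbour in $T$, or $q_i\sim t_j$, or $q_j\sim t_i$. Assign it the corresponding token.

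The set $U(z_0)$ is adjacent to two vertices of $T$. If $z_0$ loses $1$, there are therefore two edges from its dropped neighbours to $T$. If it loses $\frac12$, there is one, since it does not push. Assign it the corresponding tokens.

By (G), all these tokens exist and none is used twice.
\end{proof}

\begin{lemma}\label{lem:two}
In the setting of Lemma~\ref{lem:tokens}, suppose that there are at least two leads, that $d(p)\geq3$ for every lead $p$, and that no dropped vertex has four directions. Then $\sigma(h)\geq\frac52$.
\end{lemma}
\begin{proof}
This is clear with three leads. Suppose that the leads are $p_1,p_2$. Then $z_1,z_2$ are not deficient, so if $\tau\geq1$, a token is unused. If $\tau=0$, all of $T$ is crossed. If a vertex of $e_3$ crosses, then $\phi_3\geq\frac12$. Otherwise the vertices of one decided link cross two vertices of $T$. By (O2), a single vertex crosses both. It is then a lead with $d\geq4$.
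\end{proof}

Two situations remain: the procedure ends with no pushing vertex and at most one lead, or it ends with a pushing vertex.

\subsection{At most one lead}\label{sec:one}

Here no vertex is deficient. Suppose for a contradiction that every weighting has surplus at most $2$. Then $\tau+\phi_1+\phi_2+\phi_3\leq2$. If equality holds and there is no lead, then:
\begin{itemize}
\item[(E)] every ordinary vertex has exactly two hub neighbours, and partners have the same degree in $G$.
\end{itemize}
Indeed, promoting a partner of larger degree would increase the surplus.

Call $e_i$ \emph{tight} if $\phi_i=0$. Each of its vertices then has exactly two hub neighbours and crosses nothing. Call a vertex of an undecided link \emph{outer} if it is adjacent to no other isolated link, and call its partner \emph{inner}. A tight link with no outer vertex is \emph{mixed}.

\begin{claim}\label{clm:outer}
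Assume (E), and suppose that each $e_i$ is mixed or has an outer vertex. If $U(z)=\sg{a',b}$ with $a'$ outer, then $b$ is inner.
\end{claim}
\begin{proof}
Say $e_1=\sg{a,a'}$ and $b\neq a$. If $b=t_j$, then $z$ does not reach $e_j$. So we may assume $e_2=\sg{b,b'}$. By (O3), $z$ reaches $e_3$ through $b$, so $b$ is not outer. If $e_2$ were mixed, then $b'\sim t_3,a$, contrary to (O4).
\end{proof}

Under these hypotheses, sum $\deg(a)-\deg(a')=0$ over the inner vertices $a$ with partners $a'$. Ordinary vertices contribute nonnegatively, so
\begin{equation}\label{eq:inner}
\sum_{a\text{ inner}}(d(a)-d(a'))+\#\sg{z:\ z\text{ is adjacent to $T$ and to an inner vertex}}\leq0,
\end{equation}
where $z$ ranges over the ordinary vertices.

\paragraph*{Case 1: $\tau=2$.}
All links $e_i$ are tight and (E) holds. An inner vertex is within distance $2$ of two vertices of $T$. By~\eqref{eq:inner}, this happens through its two hub neighbours, so both other links are mixed. Thus we may assume that $e_2=\sg{w,w'}$ and $e_3$ are mixed, with $w\sim t_1,e_3$ and $w'\sim t_3,e_1$.

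The neighbour of $w$ in $e_3$ is not adjacent to $e_1$. So $w$ reaches $e_1$ through an ordinary $z$ with $U(z)=\sg{w,b}$ and $b\in e_1$. If $e_1$ is mixed, then $w'$ likewise reaches $e_3$ through another ordinary vertex, contrary to (O2). Otherwise $b$ is inner by Claim~\ref{clm:outer}, so $b\not\sim T$. By (O3), $z$ then does not reach $t_2t_3$.

\paragraph*{Case 2: $\tau=1$.}
By symmetry, $t_1\sim t_3$ and $e_1=\sg{p,q}$, where $p$ crosses $t_2$. There is no $3$-path through $q$.

Suppose that $e_1$ is decided. Then $p$ is its lead, $\phi_1=1$, and $e_2,e_3$ are tight. So the only hub neighbour of $q$ is $t_3$ or a vertex $v\in e_3$. In the first case $q$ does not reach $e_3$. In the second it does not reach $t_1t_3$, since $v$ does not cross $t_1$.

So $e_1$ is undecided. By (U), either $q\sim t_2$ and $\phi_1=1$, or $q\sim e_2$ and $\phi_1=\phi_2=\frac12$. In both cases (E) holds, $e_3$ is tight, $d(p)=3$ and $d(q)=2$. By (E), there is an ordinary $z$ with $U(z)=\sg{q,b}$ and $b\neq p$. Also $b\neq t_3$: otherwise $z$ reaches $e_3$ through $q$, which gives a $3$-path. There are three possibilities for the neighbours of $q$.

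\emph{First, $q\sim t_2,t_3$.} Then $q$ is outer and $e_2,e_3$ are tight. This contradicts~\eqref{eq:inner}.

\emph{Second, $q\sim t_3,u$, where $e_2=\sg{u,u'}$.} Then $p\sim t_2,e_2,e_3$. As $q$ reaches $e_3$, we have $u\sim e_3$, and so $u'\sim T$. By (O4), $p\not\sim u'$. Hence $p\sim u$, $u'\sim t_1,t_3$ and $u\not\sim T$. So $p$ reaches $t_1t_3$ through an ordinary vertex $c$ with $U(c)=\sg{p,t_3}$.

If $b=t_2$, the paths $t_2zqu$ and $t_3cpe_3$ contradict (O2). If $b\in e_3$, there is a $3$-path through $q$. If $b\in e_2$, then $b=u'$, since $z$ reaches $t_1t_2$. But then $z$ does not reach $e_3$.

\emph{Third, $q\sim v$, where $e_3=\sg{v,v'}$.} Then $p\sim t_3$, and $q$ is not joined to $t_3$. No ordinary vertex has hub neighbourhood $\sg{q,t_2}$, since it would not reach $t_1t_3$. So no ordinary neighbour of $q$ is adjacent to $T$.

As $q$ reaches $t_1t_3$ and $v\not\sim t_1$, the other hub neighbour of $q$ is a vertex $u\in e_2$ with $u\sim T$. If $u\sim t_1,t_3$, then its partner is adjacent to $p$ and $e_3$, contrary to (O4). So each vertex of $e_2$ has exactly one neighbour in $T$. Since $q$ is within distance $2$ of two vertices of $T$, we get $v\sim t_2$, and so $v'\sim t_1,e_2$.

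If $b\in e_2$, then $z$ is within distance $2$ of only one vertex of $T$, contrary to (F3). So $b\in e_3$, and $b=v'$ since $z$ reaches $t_1t_3$. By (O3), $z$ then does not reach $t_2t_3$.

\paragraph*{Case 3: $\tau=0$.}
All of $T$ is crossed. Suppose first that no vertex has four directions. By (O2), we may assume that each $t_{i+1}$ is crossed from $e_i$, with indices modulo $3$. Each $\phi_i$ is at least $\frac12$, so two of them equal $\frac12$, say $\phi_1$ and $\phi_2$. By (U), $e_2$ sends two edges to each of $e_1$ and $e_3$. So $\phi_2\geq1$, a contradiction.

Thus we may assume that $e_3=\sg{v,v'}$, that $v$ has four directions, and that $t_3$ is crossed from $e_1$. Then $\phi_1\geq\frac12$, so $e_3$ is undecided. There is no $1$-path or $2$-path through $v'$, and $v'$ shares two directions with $v$. A shared vertex of $T$ adds $1$ to $\phi_3$. A shared link $e_j$ adds $\frac12$ to $\phi_3$ and forces $\phi_j\geq\frac12$.

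Hence the directions of $v'$ are $e_1,t_2$ or $e_1,e_2$. In both cases (E) holds, $\phi_1=\frac12$ and $d(v')=2$. By (U), we can write $e_1=\sg{w,w'}$ with $v'\sim w$ and $v\sim w'$.

If $v'\sim t_2$, then $v'$ reaches $e_2$ through $w$. So $w'\sim T$, contrary to (O4).

If $v'\sim u\in e_2$, then $\phi_2=\frac12$, and $v'$ is not joined to $T$. If $w$ had two neighbours in $T$, then $w'\sim e_2$, contrary to (O4). Similarly, $u$ does not have two neighbours in $T$. Since $v'$ reaches the links of $T$, each of $w,u$ has exactly one. So no vertex of $e_1\cup e_2$ has two. An ordinary neighbour of $v'$ can therefore reach all the links of $T$ only if it is adjacent to $v$. This gives $\deg(v')<\deg(v)$, contrary to (E).

\subsection{A pushing vertex remains}\label{sec:loose}

Let $x$ push at the end of the procedure. It is not a witness, so we may write $U(x)=\sg{q_1,u}$ with $e_2=\sg{u,u'}$. By Lemma~\ref{lem:firm}, $u\sim t_1$ and $q_1\not\sim t_2$.

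The vertex $x$ reaches $t_2t_3$ and $e_3$ without being a witness. So one of $t_3,e_3$, call it $X$, is adjacent to $q_1$ and not to $u$. Let $Y$ be the other. Since $q_1$ crosses nothing and $t_1uxq_1$ is a $1$-path, we have
\[p_1\sim t_2,Y,\qquad q_1\sim X,\qquad q_1\not\sim t_2,Y,\qquad u\sim t_1,Y,\qquad u\not\sim X,\qquad u'\sim X.\]
By (O2) and (O4):
\begin{itemize}
\item[(L)] Every free path from $u'$ to $Y$ or to $p_1$ contains $x$.
\end{itemize}
We now promote $u$.

If $u'\sim e_1$, then $u'\sim q_1$ by (L). In that case $q_1$ has two directions, so $p_1$ has a recorded witness $y_1$, and $U(y_1)$ is $\sg{p_1}$ or $\sg{p_1,q_3}$.

\begin{lemma}\label{lem:far}
Let $z$ be ordinary and adjacent to no lead, with $\sg{u'}\subsetneq U(z)\subseteq\sg{u',t_1}\cup e_3$. Then $U(z)$ meets $e_3$. If $e_3$ is undecided, then some $v\in U(z)\cap e_3$ is adjacent to $e_1$, or there is a free path $vzce_1$ (when $u'\not\sim e_1$) or $vcy_1p_1$ (when $u'\sim e_1$).
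\end{lemma}
\begin{proof}
If $u'\not\sim e_1$, this only says that $z$ reaches $e_1$. So assume $u'\sim q_1$. A cluster containing $x$ is not adjacent to $t_1$, by (O1), nor to $X$, by (O3). If $z\sim e_3$, then $X=e_3$ by (L). So no cluster contains both $z$ and $x$.

Consider a $zy_1$-path of length at most $3$. If $U(y_1)=\sg{p_1}$, then by (L) its second vertex is a hub $v\neq u'$, and $v\neq t_1$ by (O1). So $v\in e_3$, and $v$ is adjacent to $p_1$ or to an ordinary neighbour $c$ of $y_1$, as required.

Now let $U(y_1)=\sg{p_1,q_3}$. Then $e_3$ is decided, and it remains to exclude $U(z)=\sg{u',t_1}$. The lead $p_3$ was promoted in the first step. Lemma~\ref{lem:firm} gives $p_1\sim t_3$ and $q_3\not\sim t_1$, so $p_3\sim t_1$.

By (L) and (O1), the $zy_1$-path passes through $q_3$. So $q_3\sim u'$, or $q_3$ is adjacent to an ordinary neighbour $c$ of $z$. Hence $X=e_3$ and $u\sim t_3$. Also $p_3\sim t_2$, since otherwise $p_3$ crosses $t_1$ while there is a $2$-path through $q_3$.

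Let $B=\sg{p_1,y_1,q_3,u',z}$, with $c$ added if $q_3\not\sim u'$. This set is connected and adjacent to all three vertices of $T$. Therefore $p_3$ cannot be connected to $\sg{q_1,x,u}$ through ordinary vertices outside $B$: their union would form a $K_5$ minor with $B,t_1,t_2,t_3$.

In particular $q_1\not\sim p_3$, so $q_1\sim q_3$. If $q_3\not\sim u'$, then $p_3$ crosses $t_2$ and $t_1zcq_3q_1$ is a $1$-path, contrary to (O2). So $q_3\sim q_1,u'$, and $p_3$ has a private neighbour $y_3$.

An $xy_3$-path of length at most $3$ must now contain $y_1$ or $z$. Neither is adjacent to $q_1$, $u$ or $p_3$, so this path has no hub. Thus $x$ lies in a cluster adjacent to $X$ or to $t_1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:uprime}
Every deficient neighbour of $u'$ is adjacent to $e_3$. In particular, there is none if $X=t_3$. The vertex $z_3$ is not deficient and $u$ satisfies (G), even after a vertex of $e_3$ is promoted.
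\end{lemma}
\begin{proof}
Let $z\sim u'$ be deficient with $z\not\sim e_3$. By Lemma~\ref{lem:far}, $U(z)\neq\sg{u',t_1}$, so $U(z)\subseteq\sg{q_1,u',t_3}$. By (L), $z$ does not reach $e_3$ if $Y=e_3$, and does not reach $t_2t_3$ if $Y=t_3$. This proves the first assertion. The second follows from (L), and the statement on $z_3$ follows from the first. For (G) we may assume $X=e_3$. Then the only possible neighbour of $u'$ in $T$ is $t_1$, we have $u\sim t_1$, and the deficient neighbour in question must be $z_0$.
\end{proof}

\paragraph*{Case 1: $X=t_3$.}
As $q_1\sim t_3$, Lemma~\ref{lem:firm}(ii) shows that no vertex with hub neighbourhood $\sg{q_1,v}$, $v\in e_3$, exists. With Lemma~\ref{lem:uprime}, this shows that the weighting is settled. If $d(u)\geq3$, Lemma~\ref{lem:two} applies.

Let $d(u)=2$. Then $u'\sim q_1$ and $p_1\not\sim e_2$. So $p_1\sim t_2,t_3,e_3$ and $\phi_1\geq\frac32$. By (L), $u'$ reaches $e_3$ through $t_1$, so $\phi_2\geq\frac12$. The only possible deficient vertex is $z_2$, and it would give a $2$-path $t_2z_2q_1u'$, contrary to (O2). Finally, $t_2$ is not crossed from $e_1$, so $\tau\geq1$ or $\phi_3\geq\frac12$. Hence $\sigma(h)\geq\frac52$.

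\paragraph*{Case 2: $X=e_3$.}
Now $p_1\sim t_2,t_3$ and $u\sim t_1,t_3$. Both $q_1$ and $u'$ are adjacent to $e_3$, while $q_1\not\sim T$ and $u'\not\sim t_3$.

\begin{claim}\label{clm:T}
Suppose that $e_3=\sg{v,v'}$ is undecided, $v\sim t_2$ and $v'\sim t_1$. Suppose also that $v\sim u'$, or that some ordinary $y_3$ has $U(y_3)=\sg{u',v}$. Then promoting $v$ gives surplus at least $\frac52$.
\end{claim}
\begin{proof}
By (O2), every free path from $v'$ to $e_1$ contains $y_3$. Such a path has length more than $3$, since $y_3\not\sim v',e_1$.

Let $z$ be deficient after the promotion. By~\eqref{eq:four} and Lemmas~\ref{lem:firm} and~\ref{lem:uprime}, $z\sim v'$, and so $z\not\sim q_1$. If $z\not\sim t_2$, then $U(z)\subseteq\sg{v',u',t_1}$. By (F3) or Lemma~\ref{lem:far}, there is then a free path of length at most $3$ from $v'$ to $e_1$, which is impossible.

So $U(z)=\sg{v',t_2}$. Recall that $t_2$ is not joined to $e_2$, that $t_2\not\sim q_1$, and that $v'\not\sim u$. Hence a $zx$-path of length at most $3$ again gives a free path of length at most $3$ from $v'$ to $q_1$. So no vertex is deficient.

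We have $v\sim t_2,q_1$, and $p_1$ is adjacent to $u$ or $v$. These edges give $\phi_1+\phi_2+\phi_3\geq2$. We gain at least $\frac12$ more if $v\sim u'$, $v\sim t_1$ or $u'\sim t_1$. If none of these holds, then $v'\sim t_1,e_2$, and $y_3$ reaches $t_1t_3$ through an ordinary neighbour adjacent to $t_1$. This contradicts (O3).
\end{proof}

Assume from now on that Claim~\ref{clm:T} does not apply.

\begin{claim}\label{clm:settle}
After promoting at most one more vertex, the weighting is settled and all leads satisfy (G). Moreover, up to exchanging the indices $2$ and $3$, either $p_1\sim u$, or $e_3$ is undecided, or $e_3$ has a firm lead with at least three directions.
\end{claim}
\begin{proof}
Suppose that $e_3$ has a firm lead. By Lemma~\ref{lem:firm}(ii), no ordinary vertex has hub neighbourhood $\sg{u',q_3}$, since $u'\not\sim t_3$. So the weighting is settled, by Lemmas~\ref{lem:firm} and~\ref{lem:uprime}. It is also settled if $e_3$ is undecided and no vertex pushes. Otherwise, let $y_3$ push $v$, where $e_3=\sg{v,v'}$, and promote $v$.

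If $U(y_3)=\sg{q_1,u',v}$, then $y_3$ is a witness for $v$. We record it, and we are done.

If $U(y_3)=\sg{q_1,v}$, then everything proved about $x,u,u'$ applies to $y_3,v,v'$ with the indices $2$ and $3$ exchanged. In particular $v'\not\sim t_2$. By Lemmas~\ref{lem:firm} and~\ref{lem:uprime}, a deficient vertex with at most two hub neighbours has hub neighbourhood $\sg{u',v'}$, and then it does not reach $t_2t_3$. So the weighting is settled. As $p_1$ has three directions, (L) shows that it is adjacent to $u$ or $v$.

Finally, let $U(y_3)=\sg{u',v}$. Then $v\sim t_2$, since $y_3$ reaches $t_2t_3$, and $v\sim t_1$, since Claim~\ref{clm:T} does not apply. The path through $y_3$ to $e_2$ and the path of Lemma~\ref{lem:far} to $e_1$ show that $v$ is full. We fix these paths.

If $v$ has three directions, we are done. Otherwise $v'\sim e_1,e_2$. By (O3), the path of Lemma~\ref{lem:far} is then $vcy_1p_1$, and $u'\sim q_1$. Again by (O3), no cluster is adjacent to all of $p_1,e_2,e_3$. Since $y_1$ is a witness, $p_1\sim e_2$, that is, $p_1\sim u$.
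\end{proof}

We apply Lemma~\ref{lem:tokens} to this weighting. Suppose that $p_1\sim u$, so that $d(u)\geq3$. If $t_3$ has a neighbour in $T$, a token at $t_3$ is unused. Otherwise $t_3$ is crossed, necessarily by $p_1$, and $d(p_1)\geq4$. In both cases $\sigma(h)\geq\frac52$.

So let $p_1\not\sim u$. If $d(u)\geq3$, Lemma~\ref{lem:two} applies. We are left with $d(u)=2$. Then $u'\sim q_1$, $p_1\not\sim e_2$, and $p_1$ crosses $t_3$. As in Case~1, $z_2$ is not deficient. The link $e_3$ receives edges from $t_1,t_2,p_1,q_1,u'$.

If $\tau\geq1$, then either $e_3$ is decided and a token is unused, or $e_3$ is undecided, $\phi_3\geq\frac12$ and two tokens are unused. In both cases $\sigma(h)\geq\frac52$. So let $\tau=0$. By (L), $u'$ reaches $t_2t_3$ through some $v\in e_3$, which therefore crosses $t_2$. Write $e_3=\sg{v,v'}$.

\medskip\noindent\emph{Suppose that $e_3$ is decided.}
Then $v=p_3$, and we may assume that $d(p_3)=3$. So $t_1$ is not crossed from $e_3$, and by (O6) we have $u'\sim t_1$. We are done unless the token on $u't_1$ is used. In that case $z_0$ is deficient, with $U(z_0)=\sg{q_1,u',q_3}$.

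Since $z_0$ reaches $t_2t_3$, we have $q_3\sim t_2$. By Lemma~\ref{lem:firm}(i), $z_0$ is the gate of $p_3$ on axis $1$, and $p_3\not\sim e_1$. The corresponding path is not the one from Lemma~\ref{lem:far}, whose gate is $y_1$. Also $q_3$ has the two directions $t_2,e_1$. So this path is $p_3y_3z_0q_1$ for a recorded witness $y_3\not\sim e_1$, and $y_3$ must be a private neighbour of $p_3$.

By (O3), no cluster is adjacent to all of $p_1,e_2,e_3$. The witness $y_1$ has an ordinary neighbour adjacent to $e_2$. So $y_1$ is a private neighbour of $p_1$, and lies in no small cluster adjacent to $e_3$. A $y_1y_3$-path of length at most $3$ must therefore be $y_1p_1cy_3$ with $c$ ordinary. Then $\sg{c,y_3,z_0}$ is a cluster adjacent to $p_1,e_2,e_3$, a contradiction.

\medskip\noindent\emph{Suppose that $e_3$ is undecided.}
As Claim~\ref{clm:T} does not apply, $v'\not\sim t_1$, and so $v\sim t_1$. If $v'\sim t_2$, then $\phi_3\geq\frac32$ and we are done. Otherwise $v'\sim e_1,u'$ and $\phi_3\geq1$. We may assume that $\phi_3=1$, so that exactly six edges meet $e_3$.

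A deficient $z_0$ would have to reach $t_2t_3$ through $v$, contrary to (O3). So no vertex is deficient, and if $u'\sim t_1$, the unused token gives $\sigma(h)\geq\frac52$.

Otherwise $v$ crosses $t_1$, by (O6). By (O2), $v'$ is not joined to $t_2$, so it reaches $t_2t_3$ through $p_1$. Then $v'\sim p_1$ and $v\sim q_1$. Since $p_1,v$ are adjacent to $T$ and $q_1,v'$ are adjacent to $e_2$, this contradicts (O4).

\medskip
This completes the proof of Theorem~\ref{thm:frame}, and so of Theorem~\ref{thm:main}.\qed

\section{Further discussion}

\paragraph*{Small degrees.}
We do not know whether $\np_{\Delta,3}=\lceil\frac92\Delta\rceil-3$ for every $\Delta\geq5$. Theorem~\ref{thm:frame} makes no assumption on $\Delta$. The threshold $\Delta_0$ comes only from the extraction of the frame in Lemma~\ref{lem:extract}.

\paragraph*{Larger odd diameters.}
For $k\geq2$, the coefficient of $\Delta^{k-1}$ in $\np_{\Delta,2k+1}$ remains open. Lemma~\ref{lem:J} still provides nine hubs in a near-extremal graph. What is missing is an analogue of Theorem~\ref{thm:frame} that counts vertices at distance $k$ from the hubs.

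\end{document}
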